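# Exponential mixing on cusped negatively curved surfaces: a short direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burns, Masur, Matheus and Wilkinson proved that the geodesic flow of an incomplete negatively curved surface with cusps of order $r>2$ mixes exponentially. We give a short, self-contained proof. It uses no Young tower, symbolic coding or anisotropic space of distributions, and it quotes no mixing theorem. The high-frequency cancellation comes from a single one-dimensional oscillatory integral. The proof covers all orders $r>1$.

## 1. Introduction

Surfaces are connected and have no boundary. For a Riemannian surface $S$ with curvature $K$, let $M=T^1S$ carry the Sasaki metric, with distance $d$. Let $\varphi_t$ be the geodesic flow and $\mu$ the normalized Liouville measure. For $0<\theta\le1$ put
$$\|f\|_\theta=\sup|f|+\sup_{v\ne v'}\frac{|f(v)-f(v')|}{d(v,v')^\theta}.$$
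Since $d$ is a length metric, the norm with $\theta=1$ is bounded by the $C^1$ norm.

**Theorem 1.** *Let $\Sigma$ be a closed surface, and let $S=\Sigma\setminus\{p_1,\dots,p_k\}$ carry a $C^5$ metric of negative curvature whose distance extends to a complete distance $\rho$ on $\Sigma$. Assume that the universal cover $\widetilde S$ is geodesically convex. Put $\delta_i=\rho(\cdot,p_i)$, and assume that for some $r_1,\dots,r_k>1$,*
$$K=\sum_i\Big(-\frac{r_i(r_i-1)}{\delta_i^2}+O(\delta_i^{-1})\Big),\qquad |\nabla^jK|=\sum_iO(\delta_i^{-2-j})\quad(j=1,2,3).$$
*Then $M$ has finite volume, and for each $\theta\in(0,1]$ there are $c,C>0$ such that*
$$\Big|\int f\cdot g\circ\varphi_t\,d\mu-\int f\,d\mu\int g\,d\mu\Big|\le Ce^{-ct}\|f\|_\theta\|g\|_\theta\qquad(t\ge0).\tag{1}$$

As in [BMMW], $\rho$ is understood to induce the topology of $\Sigma$, and geodesic convexity means that any two points are joined by a unique geodesic. We deduce Theorem 1 from a more general statement.

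**Theorem 2.** *Let $S$ be a surface with a $C^5$ metric of curvature $K<0$. Assume:*

* **(H1)** *The set $\{K\ge-R\}$ is compact for every $R$, and $|\nabla^jK|\le C|K|^{1+j/2}$ for $j=1,2,3$.*
* **(H2)** *Almost every geodesic is defined for all time. There are a compact set $S_0\subset S$ and $t_0>0$ such that every geodesic segment of length $t_0$ meets $S_0$.*

*Then $M$ has finite volume and (1) holds.*

### Previous results

Dolgopyat [D] proved (1) for closed negatively curved surfaces, and Liverani [L] proved it for contact Anosov flows on compact manifolds. Liverani's method was extended to piecewise hyperbolic contact flows [BL] and to finite horizon Sinai billiards [BDL].

For $r_i>2$, Theorem 1 is the main theorem of Burns, Masur, Matheus and Wilkinson [BMMW], together with its Hölder version. They apply it to the Weil–Petersson flows on $\mathcal M_{1,1}$ and $\mathcal M_{0,4}$. Theirs is the only previous proof I know. It has five stages:

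1. $C^4$ regularity of the distance to a cusp;
2. a quasi-Clairaut description of cusp excursions;
3. cone fields for an Anosov time change, and the regularity theory of Anosov foliations;
4. a Young tower with exponential tails;
5. the theorem of Araújo and Melbourne [AM], which contains the Dolgopyat estimate.

### What is new

The proof below dispenses with stages 1, 2 and 4. Stage 3 becomes the study of one scalar ODE (Lemma 3), and stage 5 is replaced by a direct argument (Sections 4–6). We use only textbook geometry and analysis. The range $1<r_i\le2$ and Theorem 2, which needs no curvature asymptotics and includes closed surfaces, come at no extra cost.

Here is the idea. Fix $g$ of mean zero, and let $R_z(F)$ be the Laplace transform of $\int F\cdot g\circ\varphi_t\,d\mu$. Three operations on the density $F$ change $R_z(F)$ only by a term that is holomorphic across the imaginary axis:

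* moving mass along the flow for a bounded time $\tau$, with weight $e^{-z\tau}$;
* moving mass a bounded distance along stable curves;
* subtracting a constant.

We compose these operations into a strict contraction on the space of functions that are Hölder along unstable curves. A Neumann series then continues $R_z$. Mass is moved along stable curves only inside a compact set, which every orbit reaches in bounded time. This is why cusp excursions need no analysis.

Several ingredients are borrowed. Slowing the flow near the cusps is the key idea of [BMMW]. We do it with $|K|^{-1/2}$, whose smoothness is given, in place of the distance to the cusp. The use of the Laplace transform goes back to Pollicott [P], and cancellation after a time logarithmic in the frequency is due to Dolgopyat [D]. Averaging along stable curves and exploiting the contact form follow [L, BL]. Lemma 3 is a version of the classical regularity of horocycle foliations (see [HK]). Lemma 5 adapts an argument of Babillot [B] and Coudène [C].

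## 2. Theorem 2 implies Theorem 1

Under the hypotheses of Theorem 1, $|K|$ is comparable to $(\min_i\delta_i)^{-2}$ on $S$. This gives (H1). We now prove (H2).

Fix a puncture $p$ and write $\delta=\rho(\cdot,p)$. Choose a coordinate disc $D$ about $p$ containing no other puncture, and $\varepsilon>0$ with $\{\delta<2\varepsilon\}\subset D$. Let $\widetilde D\subset\widetilde S$ be a component of the preimage of $D\setminus\{p\}$. Let $\gamma$ be the deck transformation preserving $\widetilde D$ that corresponds to one turn about $p$. Write $\tilde\rho$ for the distance on $\widetilde S$ and on its completion. We claim that
$$\tilde\rho(x,x')\le\delta(x)+\delta(x')\qquad\text{if }x,x'\in\widetilde D\text{ and }\delta(x),\delta(x')<\varepsilon.\tag{2}$$

*There are arbitrarily short simple loops about $p$.* For small $\eta$, take a smooth loop about $p$ in $\{\delta<\eta\}$ and cut it into arcs shorter than $\eta$. Join all the cut points to one of them by paths in $S$ shorter than $2\eta$. This writes the loop as a product of loops shorter than $5\eta$ that lie in $\{\delta<3\eta\}$. One of these has nonzero winding number. Perturb it to have finitely many self-intersections and split it at them. We obtain a simple loop about $p$, shorter than $5\eta$, in $\{\delta<3\eta\}$.

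*Proof of (2).* By concatenating short paths, choose a path $c:[0,1)\to D\setminus\{p\}$ of finite length that tends to $p$. A lift $\tilde c$ in $\widetilde D$ converges to a point $p^*$ of the completion. For small $\eta$, the path $c$ meets the simple loop above at a time $t_\eta$, and $t_\eta\to1$ as $\eta\to0$. Since $\tilde\rho(\tilde c(t_\eta),\gamma\tilde c(t_\eta))<5\eta$, we get $\gamma p^*=p^*$.

Given $x$ as in (2), join its projection to $c(t)$ by a path in $S$ of length at most $\delta(x)+o(1)$, as $t\to1$. This path lies in $D$. Its lift from $x$ therefore ends at some $\gamma^m\tilde c(t)$, whose distance from $p^*=\gamma^mp^*$ is $o(1)$. Thus $\tilde\rho(x,p^*)\le\delta(x)$, which proves (2).

By convexity, $\exp_x$ is a bijection from its domain onto $\widetilde S$. Since $K<0$, its differential does not shorten vectors. Hence $\exp_x^{-1}:\widetilde S\to T_x\widetilde S$ is $1$-Lipschitz. Combined with (2), this has two consequences.

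First, geodesics in $\widetilde S$ are minimizing, so a geodesic segment in $\{\delta<\varepsilon\}$ is shorter than $2\varepsilon$. Using one small $\varepsilon$ for all punctures, we may take $S_0=\{\min_i\delta_i\ge\varepsilon\}$ and $t_0=2\varepsilon$.

Second, at most one geodesic from a given point tends to $p$ while staying in $\{\delta<\varepsilon\}$. By Fubini's theorem, the initial vectors of such geodesics form a null set. A forward-incomplete geodesic converges to a puncture, so its tangent vector lies in one of these null sets at some rational time. Hence the forward-incomplete vectors form a null set, and by symmetry so do the backward-incomplete ones. This proves (H2).

## 3. Stable and unstable curves

From now on we assume (H1) and (H2). Passing to a double cover, we may assume that $S$ is oriented.

By (H2), there are a function $0\le\chi\in C_c^1(M)$ and a time $t_1$ such that
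$$\int_0^{t_1}\chi(\varphi_tv)\,dt\ge1\qquad\text{for almost every }v.\tag{3}$$
Indeed, take $t_1=t_0+1$ and let $\chi$ be large over a compact neighbourhood of $S_0$. Integrating (3) against the invariant Liouville volume shows that this volume is finite.

Let $X,H,V$ be the standard orthonormal frame on $M$: the geodesic field, the perpendicular horizontal field, and the generator of fibre rotations. These fields preserve $\mu$ and satisfy
$$[V,X]=H,\qquad [H,V]=X,\qquad [X,H]=KV.$$
Put
$$\ell=|K|^{-1/2},\qquad Y=\ell X,\qquad Z=\ell H,\qquad a=X\ell,\qquad a^\perp=H\ell.$$
By (H1), $\ell$ is bounded, the sets $\{\ell\ge\varepsilon\}$ are compact, and $\ell^{j-1}|\nabla^j\ell|\le C$ for $j=1,2,3$.

A *frame derivative* will mean a derivative along $Y$, $Z$ or $V$. We have $Va=a^\perp$ and $Va^\perp=-a$, while $Y$ and $Z$ act as $\ell$ times a covariant derivative. So $a$ and $a^\perp$ are bounded, together with their first and second frame derivatives. Since $Y\log\ell=a$ is bounded, the flow $\psi_t$ of $Y$ is complete.

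**Lemma 3.** *There are $\Lambda>1$, $\alpha\in(0,1)$ and a locally $C^{1+\alpha}$ function $w:M\to[\Lambda^{-1},\Lambda]$ such that $Yw=w^2+aw-1$.*

*Proof.* **Existence.** With $w=e^\omega$, the equation along the orbit of $v$ reads
$$\dot\omega=2\sinh\omega+a(\psi_tv).\tag{4}$$
In backward time the interval $\{2|\sinh\omega|\le\sup|a|\}$ is invariant, and any two solutions approach each other at exponential rate at least $2$. Let $\omega_T(t,v)$, for $0\le t\le T$, be the solution that vanishes at $t=T$. Then $w_T=e^{\omega_T}$ takes values in a fixed interval $[\Lambda^{-1},\Lambda]$, and $\omega_T(0,\cdot)$ converges uniformly to a function $\omega$ as $T\to\infty$. Moreover $\omega_T(t,v)=\omega_{T-t}(0,\psi_tv)\to\omega(\psi_tv)$, so $\omega$ solves (4) along orbits.

**Growth of $D\psi_t$.** In this proof, norms refer to the metric in which $Y,Z,V$ are orthonormal. We have $[Y,Z]=-V+aZ-a^\perp Y$ and $[Y,V]=-Z$. So the components of $D\psi_t\,\xi=\xi_1Y+\xi_2Z+\xi_3V$ satisfy
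$$\dot\xi_1=a^\perp\xi_2,\qquad\dot\xi_2=\xi_3-a\xi_2,\qquad\dot\xi_3=\xi_2.\tag{5}$$
Put $q=\xi_3+w_T\xi_2$. Then $\dot q=w_Tq$ and $\dot\xi_3=(q-\xi_3)/w_T$. Hence $|q|$ is nondecreasing and $|\xi_3(t)|\le\max(|\xi_3(0)|,|q(t)|)$. This bounds $\xi_2=(q-\xi_3)/w_T$, and then $\xi_1$ by integration, because $w_T\ge\Lambda^{-1}$. The result is
$$\|D_v\psi_t\|\le C\exp\int_0^tw_T(s,v)\,ds\qquad(0\le t\le T).\tag{6}$$

**Regularity.** Differentiate (4) in $v$ and use $2\cosh\omega_T=w_T+w_T^{-1}$:
$$d\omega_T(0,\cdot)=-\int_0^T\exp\Big(-\int_0^t(w_T+w_T^{-1})\,ds\Big)\,d(a\circ\psi_t)\,dt.$$
By (6), the integrand has norm at most $Ce^{-t/\Lambda}$. For each $t$ it converges uniformly on $M$ as $T\to\infty$. So $\omega$ is $C^1$, with bounded differential $d\omega=-\int_0^\infty I_t\,dt$, where
$$I_t=\exp\Big(-\int_0^t(w+w^{-1})\circ\psi_s\,ds\Big)\,d(a\circ\psi_t),\qquad|I_t|\le Ce^{-t/\Lambda}.$$

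Differentiating (5) in $v$ and applying Gronwall's inequality shows that the matrix of $D\psi_t$ has frame derivatives $O(e^{Ct})$. The same then holds for the components of $I_t$, since $dw$ and the second frame derivatives of $a$ are bounded. On any small coordinate ball we therefore have
$$|d\omega(v)-d\omega(v')|\le C'\int_0^\infty\min\big(e^{-t/\Lambda},\,e^{Ct}|v-v'|\big)\,dt\le C''|v-v'|^\alpha,$$
where $\alpha=1/(1+C\Lambda)$ does not depend on the ball. ∎

Decrease $\alpha$ so that $\alpha\le\theta$. It suffices to prove (1) with $\theta$ replaced by $\alpha$. Define
$$U^s(v)=V-\frac{\ell}{w(v)}H,\qquad U^u(v)=V+\frac{\ell}{w(-v)}H.$$
These fields are locally $C^{1+\alpha}$, have bounded Sasaki length, and span the same plane as $H,V$. The flip $v\mapsto-v$ exchanges them and reverses $X$. Their flows $h^s_\sigma,h^u_\sigma$ are complete, because $U^s\log\ell$ and $U^u\log\ell$ are bounded. Put $\kappa=\inf(\ell w)^{-1}>0$.

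**Lemma 4.** *$D\varphi_t$ preserves the lines spanned by $U^s$ and by $U^u$. If $t\ge0$ and $\varphi_tv$ is defined, then $\varphi_th^s_\sigma v$ is defined for every $\sigma$, and*
$$\varphi_th^s_\sigma v=h^s_{\sigma'}\varphi_tv\qquad\text{for some }|\sigma'|\le e^{-\kappa t}|\sigma|.\tag{7}$$
*The same holds for $\varphi_{-t}$ and $h^u$.*

*Proof.* By Lemma 3, $u=w/\ell$ satisfies $Xu=u^2+K$. Hence
$$[X,U^s]=[X,V-u^{-1}H]=-\frac Ku\,U^s=\frac1{\ell w}\,U^s.$$
So, wherever it is defined, $D\varphi_t$ maps $U^s$ to a multiple of $U^s$, with a factor in $(0,e^{-\kappa t}]$ when $t\ge0$. This proves (7), at all times $t'\in[0,t]$, on the maximal open interval $I\ni0$ of those $\sigma$ for which $\varphi_th^s_\sigma v$ is defined.

For $\sigma\in I$ with $|\sigma|\le R$, these orbit segments stay in the compact set $\{h^s_{\sigma'}\varphi_{t'}v:|\sigma'|\le R,\ 0\le t'\le t\}$. A finite endpoint of $I$ would therefore belong to $I$. Hence $I=\mathbb R$. The flip gives the statements for $U^u$. ∎

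## 4. Mixing without a rate

Let $T_tF=F\circ\varphi_{-t}$ where this is defined, and $T_tF=0$ elsewhere. On $L^2(\mu)$ these operators form a unitary group.

**Lemma 5.** *If $F\in L^2(\mu)$ has mean zero, then $T_tF\to0$ weakly as $t\to+\infty$.*

*Proof.* Let $\mathcal N_\pm$ be the closed subspace of those $F$ for which $T_tF\to0$ weakly as $t\to\pm\infty$. We have $F\in\mathcal N_\pm$ as soon as $\langle T_tF,F\rangle\to0$ in that direction: test $T_tF$ against the functions $T_sF$ and against their orthogonal complement. Since $\langle T_{-t}F,F\rangle=\overline{\langle T_tF,F\rangle}$, it follows that $\mathcal N_+=\mathcal N_-=:\mathcal N$.

Let $\phi,g\in C_c^1(M)$, and let $k_\sigma$ be the flow of $\phi U^s$. By change of variables and Lemma 4,
$$\Big|\int\operatorname{div}(\phi U^s)\,g\circ\varphi_t\,d\mu\Big|=\Big|\frac d{d\sigma}\Big|_{\sigma=0}\int g\circ\varphi_t\circ k_\sigma\,d\mu\Big|\le C_{\phi,g}\,e^{-\kappa t}.$$
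Thus $\operatorname{div}(\phi U^s)\in\mathcal N$. Reversing time gives $\operatorname{div}(\phi U^u)\in\mathcal N$.

The fields $H,V$ are combinations of $U^s,U^u$ with $C^1$ coefficients. So $H\phi=\operatorname{div}(\phi H)$ and $V\phi=\operatorname{div}(\phi V)$ lie in $\mathcal N$. For $\phi\in C_c^2$, so does $X\phi=HV\phi-VH\phi$. A function orthogonal to $\mathcal N$ therefore has zero distributional derivative, and is constant. ∎

## 5. A smoothing operator

### Coordinates

Fix $v_0\in M$. The maps
$$(x,\sigma,t)\mapsto\varphi_th^s_\sigma h^u_xv_0,\qquad(y,\sigma,\hat t)\mapsto\varphi_{\hat t}h^u_\sigma h^s_yv_0$$
are $C^{1+\alpha}$ diffeomorphisms near the origin. Their inverses define $C^{1+\alpha}$ functions $x,t,y,\hat t$ near $v_0$, with
$$Xx=Xy=0,\qquad Xt=X\hat t=1,\qquad U^sx=U^st=0,\qquad U^uy=U^u\hat t=0.$$
At $v_0$, the forms $dx,dy,dt$ are dual to $U^u,U^s,X$. So $(x,y,t)$ is a $C^{1+\alpha}$ chart, in which:

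* $X=\partial_t$, and $t-\hat t=\Phi(x,y)$ for a $C^{1+\alpha}$ function $\Phi$ with $\Phi(0)=0$ and $d\Phi(0)=0$;
* the stable curves (orbits of $h^s$) are the lines parallel to the $y$-axis;
* the unstable curves are $x\mapsto(x,y,\hat t+\Phi(x,y))$, with $y,\hat t$ fixed;
* $d\mu=m(x,y)\,dx\,dy\,dt$, where $m$ is positive and $C^\alpha$.

Choose $r>0$ so small that the chart contains $[-3r,3r]^3$ and $|\Phi|\le r$ there. We call $B=(-r,r)^3$ a *box*.

Let $\lambda$ be the contact form, defined by $\lambda(X)=1$ and $\lambda(H)=\lambda(V)=0$. Evaluating on $X,U^s,U^u$ gives $\lambda=dt-\Phi_x\,dx$. Also $d\lambda(X,\cdot)=0$, and $\lambda\wedge d\lambda$ is the Liouville form. Hence $d\lambda=c_0m\,dx\wedge dy$ for a constant $c_0\ne0$. Apply Stokes' theorem to the rectangle $[0,x]\times[y',y]\times\{0\}$ and differentiate in $x$. This gives
$$\Phi_x(x,y)-\Phi_x(x,y')=c_0\int_{y'}^ym(x,s)\,ds.\tag{8}$$

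### The function space

Let $\mathcal U$ be the Banach algebra of everywhere defined Borel functions $F:M\to\mathbb C$ with finite norm
$$\|F\|=\|F\|_\infty+[F],\qquad[F]=\sup_{v,\ \sigma\ne0}\frac{|F(h^u_\sigma v)-F(v)|}{|\sigma|^\alpha}.$$
Here $\|F\|_\infty$ is the true supremum. We have $\|F\|\le C\|F\|_\alpha$, and Lemma 4 gives
$$\|T_tF\|_\infty\le\|F\|_\infty,\qquad[T_tF]\le e^{-\alpha\kappa t}[F]\qquad(t\ge0).\tag{9}$$

Let $\Omega=\{z\in\mathbb C:|\operatorname{Re}z|<\alpha\kappa/2\}$, and always write $b=\operatorname{Im}z$. Constants $C$ are uniform in $z\in\Omega$.

**Proposition 6.** *There is a holomorphic family of bounded operators $Q_z$ on $\mathcal U$, for $z\in\Omega$, with the following properties.*

**(a)** *For almost every $v$ there is a random pair $(\tau,\sigma)\in[-C,C]^2$, whose law does not depend on $z$, such that for all bounded Borel $G$,*
$$\int Q_zF\cdot G\,d\mu=\int F(v)\,\mathbb E_v\big[e^{-z\tau}G(h^s_\sigma\varphi_\tau v)\big]\,d\mu(v).$$
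*In particular $\int Q_0F\,d\mu=\int F\,d\mu$.*

**(b)** *$Q_zF$ is supported in a fixed compact set, $|Q_zF|\le CQ_0|F|$, and $\|Q_zF\|_\infty\le C\|F\|_\infty$.*

**(c)** $\|Q_zF\|_\alpha\le C(1+|b|)\|F\|$.

**(d)** $\|Q_zF\|_{L^1}\le C|b|^{-\alpha/2}\|F\|$.

*Proof.* **Step 1: flow into the compact part.** Let $\beta(s)=2\max(1-s,0)$ for $s\ge0$, and put
$$N_zF=\chi\int_0^{t_1}e^{-zt}\,\beta\Big(\int_0^tT_s\chi\,ds\Big)\,T_tF\,dt,$$
with the integrals taken pointwise. Since $\beta$ is bounded and Lipschitz, (9) gives $\|N_zF\|\le C\|F\|$. By invariance of $\mu$,
$$\int N_zF\cdot G\,d\mu=\int F(v)\int_0^{t_1}p_v(t)\,e^{-zt}G(\varphi_tv)\,dt\,d\mu(v),$$
where $p_v(t)=\chi(\varphi_tv)\,\beta\big(\int_0^t\chi(\varphi_sv)\,ds\big)$. By (3), $p_v$ is a probability density on $[0,t_1]$ for almost every $v$.

**Step 2: average in boxes.** Cover $\operatorname{supp}\chi$ by finitely many boxes $B_i$. Choose $0\le\chi_i\in C_c^1(B_i)$ with $\sum\chi_i=1$ on $\operatorname{supp}\chi$. For each box choose a smooth probability density $\phi_i(y,t)$ with compact support in $(-r,r)^2$. In the coordinates of $B_i$, define
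$$\Pi_{i,z}F(x)=\iint e^{zt}(\chi_iF)(x,y,t)\,m(x,y)\,dy\,dt,$$
$$A_{i,z}F(x,y,t)=e^{-zt}\,\frac{\phi_i(y,t)}{m(x,y)}\,\Pi_{i,z}F(x).$$
Extend $A_{i,z}F$ by zero, and set
$$Q_z=\sum_iA_{i,z}N_z.$$

Property (b) is immediate. By Fubini's theorem,
$$\int A_{i,z}F\cdot G\,d\mu=\int(\chi_iF)(x,y,t)\Big(\iint\phi_i(y',t')\,e^{-z(t'-t)}G(x,y',t')\,dy'dt'\Big)d\mu.$$
This proves (a), with the following random move. Flow $v$ for a time drawn from $p_v$, reaching a point $v_1$. Choose $i$ with probability $\chi_i(v_1)$. Then move $v_1=(x,y,t)$ to $(x,y',t')$, with $(y',t')$ drawn from $\phi_i$. This last move is a bounded displacement along the flow followed by a bounded displacement along a stable curve.

**Step 3: regularity.** Since $N_z$ is uniformly bounded, it suffices to prove (c) and (d) for each $A_{i,z}$. Substituting $t=\hat t+\Phi(x,y)$ gives
$$\Pi_{i,z}F(x)=\int_{-r}^re^{ib\Phi(x,y)}f_y(x)\,dy,\tag{10}$$
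where
$$f_y(x)=m(x,y)\,e^{(\operatorname{Re}z)\Phi(x,y)}\int_{-2r}^{2r}e^{z\hat t}\,(\chi_iF)\big(x,y,\hat t+\Phi(x,y)\big)\,d\hat t.$$
As $x$ varies, the argument of $\chi_iF$ moves along an unstable curve. So $f_y$ has $C^\alpha$ norm at most $C\|F\|$, uniformly in $y$ and $z$, and it has compact support in $(-r,r)$.

By (10), $\Pi_{i,z}F$ has supremum at most $C\|F\|$ and Hölder constant at most $C(1+|b|)\|F\|$. The product rule now gives (c). In particular $\|Q_z\|$ is locally bounded. Since $Q_zF(v)$ is holomorphic in $z$ for each $F$ and $v$, Cauchy's formula shows that $Q_z$ is holomorphic in operator norm.

**Step 4: cancellation.** By (10),
$$\int|\Pi_{i,z}F|^2dx=\iint J(y,y')\,dy\,dy',\qquad J(y,y')=\int e^{ib(\Phi(x,y)-\Phi(x,y'))}f_y(x)\overline{f_{y'}(x)}\,dx.$$
For $y\ne y'$, change variable to $\xi=(\Phi(x,y)-\Phi(x,y'))/(y-y')$. By (8), $d\xi/dx$ is $c_0$ times an average of $m(x,\cdot)$. It is therefore bounded away from zero and bounded in $C^\alpha$, uniformly in $y,y'$. Hence
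$$J=\int e^{i\zeta\xi}k(\xi)\,d\xi,\qquad\zeta=b(y-y'),$$
where $k$ has $C^\alpha(\mathbb R)$ norm at most $C\|F\|^2$ and is supported in an interval of length at most $C$. Translating by half a period gives
$$|J|\le\frac12\int|k(\xi)-k(\xi+\pi/\zeta)|\,d\xi\le C|b|^{-\alpha}|y-y'|^{-\alpha}\|F\|^2.$$
Since $\alpha<1$, this is integrable in $y,y'$. So $\|\Pi_{i,z}F\|_{L^2(dx)}\le C|b|^{-\alpha/2}\|F\|$, and (d) follows. ∎

## 6. Proof of Theorem 2

### A contraction

Let $PF=F-\int F\,d\mu$. For real $n\ge0$, consider the operator
$$L_{z,n}=T_nPQ_z$$
on $\mathcal U$. Put $\epsilon_{z,n}=(1+|b|)e^{-\alpha\kappa n}$ and $\nu=\alpha^2/(2\alpha+6)$.

**Lemma 7.**

**(i)** *If $\epsilon_{z,n}\le1$, then $\|L_{z,n}\|\le C$ and $\|L_{z,n}^2\|\le C(|b|^{-\nu}+\epsilon_{z,n})$, with $C$ independent of $z$ and $n$.*

**(ii)** *For each fixed $z\in\Omega$, $\|L_{z,n}^2\|\to0$ as $n\to\infty$.*

*Proof.* Write $L=L_{z,n}$. By (9) and (c),
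$$\|LF\|\le2\|Q_zF\|_\infty+C\epsilon_{z,n}\|F\|.$$
Suppose $\epsilon_{z,n}\le1$. Then $\|L\|\le C$ by (b), and hence
$$\|L^2F\|\le2\|Q_zLF\|_\infty+C\epsilon_{z,n}\qquad\text{for }\|F\|\le1.\tag{11}$$

(i) Let $\|F\|\le1$ and $q=Q_0|LF|$. By (c) at $z=0$, we have $\|q\|_\alpha\le C$. By (a) and (d),
$$\int q\,d\mu=\|LF\|_{L^1}\le2\|Q_zF\|_{L^1}\le C|b|^{-\alpha/2}.$$
If $h=\max q$, then $q\ge h/2$ on a ball of radius $ch^{1/\alpha}$ centred in a fixed compact set. So $h^{1+3/\alpha}\le C|b|^{-\alpha/2}$, that is, $h\le C|b|^{-\nu}$. Since $|Q_zLF|\le Cq$ by (b), the claim follows from (11).

(ii) Let $n_j\to\infty$ and $\|F_j\|\le1$, and put $F_j'=L_{z,n_j}F_j$. By (11), it suffices to show that $Q_zF_j'\to0$ uniformly along a subsequence.

By (b), (c) and the Arzelà–Ascoli theorem, we may assume that both $Q_zF_j$ and $Q_zF_j'$ converge uniformly. Then $PQ_zF_j$ converges uniformly to a function of mean zero, so $F_j'\to0$ weakly by Lemma 5. By (a), $\int Q_zF_j'\cdot G\,d\mu\to0$ for every bounded $G$. The uniform limit of $Q_zF_j'$ is therefore zero. ∎

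### Continuation of the Laplace transform

Fix $g$ with $\int g\,d\mu=0$ and $\|g\|_\alpha\le1$. For $\operatorname{Re}z>0$, define $R_z\in\mathcal U^*$ by
$$R_z(F)=\int F\,G_z\,d\mu,\qquad G_z=\int_0^\infty e^{-zt}g\circ\varphi_t\,dt,$$
with $G_z=0$ on forward-incomplete vectors.

**Proposition 8.** *There are $\varepsilon,C>0$, independent of $g$, such that $R_z$ extends holomorphically to the strip $|\operatorname{Re}z|<2\varepsilon$ and satisfies $\|R_z\|\le C(1+|b|)$ there.*

*Proof.* Let $z\in\Omega$ with $\operatorname{Re}z>0$. We compute the effect on $R_z$ of each factor of $L_{z,n}$.

First, $R_zP=R_z$, because $g$ has mean zero.

Second, $R_z-e^{-zn}R_zT_n=D_{z,n}$, where
$$D_{z,n}(F)=\int_0^ne^{-zt}\int F\cdot g\circ\varphi_t\,d\mu\,dt.$$
This is entire in $z$, and $|D_{z,n}(F)|\le ne^{n|\operatorname{Re}z|}\|F\|_\infty$.

Third, let $E_z=R_z-R_zQ_z$. By (a),
$$E_z(F)=\int F(v)\,\mathbb E_v\big[G_z(v)-e^{-z\tau}G_z(h^s_\sigma\varphi_\tau v)\big]\,d\mu(v).$$
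If the orbit of $v$ is complete and $v'=\varphi_\tau v$, the expression in brackets equals
$$\int_0^\tau e^{-zt}g(\varphi_tv)\,dt+e^{-z\tau}\int_0^\infty e^{-zt}\big(g(\varphi_tv')-g(\varphi_th^s_\sigma v')\big)\,dt.$$
By Lemma 4, the last difference is defined and is $O(e^{-\alpha\kappa t})$. So $E_z$ extends holomorphically to $\Omega$, with $\|E_z\|\le C$.

Combining the three identities gives $R_z(1-e^{-zn}L_{z,n})=E_z+D_{z,n}PQ_z$. Wherever $\|e^{-2zn}L_{z,n}^2\|\le\frac12$, it follows that
$$R_z=\big(E_z+D_{z,n}PQ_z\big)\big(1+e^{-zn}L_{z,n}\big)\big(1-e^{-2zn}L_{z,n}^2\big)^{-1}.\tag{12}$$
For fixed $n$, the right side is holomorphic on any open subset of $\Omega$ where this norm bound holds. We cover the imaginary axis by rectangles of this kind, centred on the axis.

*High frequencies.* For an integer $k$ with $|k|$ large, take $n=\frac2{\alpha\kappa}\log|k|$ and the rectangle
$$|\operatorname{Re}z|<\nu\alpha\kappa/8,\qquad|b-k|<1.$$
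There $e^{n|\operatorname{Re}z|}\le|k|^{\nu/4}$ and $\epsilon_{z,n}\le C/|k|$. By Lemma 7(i),
$$\|e^{-2zn}L_{z,n}^2\|\le C|k|^{-\nu/2}\le\tfrac12$$
once $|k|\ge k_0$. The right side of (12) then has norm at most $C|k|^{\nu/2}\log|k|\le C|k|$.

*Bounded frequencies.* For $|b_0|\le k_0$, Lemma 7(ii) gives $n$ with $\|L_{ib_0,n}^2\|\le\frac14$. By continuity, $\|e^{-2zn}L_{z,n}^2\|\le\frac12$ on a small rectangle centred at $ib_0$, and the right side of (12) is bounded there. Finitely many such rectangles cover $i[-k_0,k_0]$.

These extensions agree on overlaps, because each overlap is connected and meets $\{\operatorname{Re}z>0\}$. Together the rectangles contain a strip about the imaginary axis. Neither the rectangles nor the bounds depend on $g$. ∎

### Inversion

Let $\|f\|_\alpha\le1$. Put $\mathcal C(t)=\int f\cdot g\circ\varphi_t\,d\mu$ for $t\ge0$, and $\mathcal C(t)=0$ for $t<0$. Its Laplace transform is $R_z(f)$.

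Let $\Gamma_\eta$ be the centred Gaussian density of variance $\eta^2\le1$. Fourier inversion gives
$$(\mathcal C*\Gamma_\eta)(t)=\frac1{2\pi i}\int_{\operatorname{Re}z=\varepsilon}e^{zt+\eta^2z^2/2}R_z(f)\,dz.$$
By Proposition 8 we may move the contour to $\operatorname{Re}z=-\varepsilon$, which yields
$$|(\mathcal C*\Gamma_\eta)(t)|\le Ce^{-\varepsilon t}\int_{\mathbb R}(1+|b|)e^{-\eta^2b^2/2}\,db\le C\eta^{-2}e^{-\varepsilon t}.$$

For $t\ge1$ and every real $t'$, we have $|\mathcal C(t)-\mathcal C(t')|\le|t-t'|^\alpha$. For $t'\ge0$ this holds because $g$ is Hölder, and for $t'<0$ because $|\mathcal C|\le1$. Hence $|\mathcal C(t)-(\mathcal C*\Gamma_\eta)(t)|\le C\eta^\alpha$. Taking $\eta=e^{-\varepsilon t/3}$ gives
$$|\mathcal C(t)|\le Ce^{-\alpha\varepsilon t/3}\qquad(t\ge1),$$
and the bound is trivial for $0\le t\le1$.

For general $f$ and $g$, subtract the mean of $g$ and rescale to obtain (1). This proves Theorem 2, and with it Theorem 1. ∎
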